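\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lp}{\mathrm{LP}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hC}{\hat{C}}
\newcommand{\hD}{\hat{D}}
\newcommand{\hW}{\hat{W}}
\newcommand{\mypara}[1]{\medskip \noindent {\bf #1}}

\begin{document}
\title{An $O(k)$-Approximation for Rooted $k$-Vertex-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
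\maketitle

\begin{abstract}
In Rooted $k$-Connectivity we are given an undirected graph with edge costs, a root and a set $T$ of terminals. The goal is a cheapest subgraph in which every terminal has $k$ internally disjoint paths to the root. In Subset $k$-Connectivity the $k$ paths are required between every two terminals. Since Nutov's work in 2009, the best approximation ratio for the rooted problem has been $O(k\log k)$. The logarithm comes from raising the connectivity one unit at a time. We remove it for both problems.
\begin{itemize}
\item We give a deterministic $16k$-approximation for Rooted $k$-Connectivity, with $k$ part of the input.
\item We give an $O(k)$-approximation for Subset $k$-Connectivity when $|T|\ge(1+\varepsilon)k$, for any fixed $\varepsilon>0$. The previous bound in this range was $O(k\log k)$.
\end{itemize}
Our algorithms first buy a starting solution that forces every cut of deficiency $\Delta$ to contain at least $\Delta$ terminals. The violated cuts of that deficiency can then be covered through $O(k/\Delta)$ uncrossable families, and the harmonic sum in the analysis becomes a convergent one. Both ratios hold against the standard LP relaxation, so they also bound its integrality gap.
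\end{abstract}

\section{Introduction}
Survivable network design asks for a cheap subgraph that keeps given pairs of vertices connected after a bounded number of failures. When only edges fail, Jain's algorithm gives a $2$-approximation for arbitrary requirements \cite{Jain01}. The same ratio is known for element connectivity, where non-terminal vertices may fail as well \cite{FJW06}. The picture changes once terminals themselves can fail. The cuts that have to be covered no longer uncross, and the approximation ratio must grow with the connectivity requirement.

This paper concerns two basic problems of the last kind. In both, the input is an undirected graph $G=(V,E)$ with costs $c:E\to\mathbb{R}_+$, a set $T\subseteq V$ of \emph{terminals}, and an integer $k\ge1$. We call paths with the same two ends \emph{disjoint} if they share no edge and no other vertex. In \emph{Rooted $k$-Connectivity}, also known as single-source or single-sink $k$-vertex-connectivity, we are also given a root $r\notin T$. We seek a min-cost subgraph with $k$ disjoint $t$-$r$ paths for each $t\in T$. In \emph{Subset $k$-Connectivity} we seek a min-cost subgraph with $k$ disjoint paths between any two terminals. For $k=1$ both are the Steiner tree problem.

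\mypara{Motivation and recent work:}
The rooted problem models clients that must stay connected to a server, and it is the main subroutine in algorithms for the subset problem. Chakraborty, Chuzhoy and Khanna \cite{CCK08} gave the first polylogarithmic approximation for every fixed $k$, and Chekuri and Korula \cite{CKo08} improved it. Chuzhoy and Khanna \cite{CK08} then obtained an $O(k\log n)$-approximation, where $n=|V|$; see \cite{CKo09} for a simpler analysis. Nutov \cite{Nut12,Nut18} removed the dependence on $n$ and obtained the ratio $O(k\log k)$. To our knowledge this has not been improved since it first appeared in 2009; see, for example, the overview in \cite{LCLZ22}. A ratio polynomial in $k$ is unavoidable, since the problem is hard to approximate within $k^{\Omega(1)}$ \cite{CLNV14,Lae14,Man19}.

For Subset $k$-Connectivity, Laekhanukit \cite{Lae15} gave an $O(k\log^2k)$-approximation when $|T|\ge 2k$. Nutov \cite{Nut12b} improved this to $O(k\log k)$ when $|T|\ge(1+\varepsilon)k$. For arbitrary pairwise requirements up to $k$, Chuzhoy and Khanna \cite{CK12} gave an $O(k^3\log n)$-approximation.

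The $O(k\log k)$ algorithms raise the connectivity in $k$ steps. The step from $k-\Delta$ to $k-\Delta+1$ is an augmentation problem with ratio $O(k)$, and its fractional optimum is at most a $1/\Delta$ fraction of that of the whole instance. Adding up the steps gives a harmonic sum, as in the work of Goemans et al.\ \cite{GGPSTW94}. For edge connectivity this loss was removed by iterated rounding. For $k$-connected \emph{spanning} subgraphs it was removed by Cheriyan and V\'egh \cite{CV14} when $n$ is large, and constant ratios for all $n$ and $k$ have been announced very recently \cite{BN26,kCS26}. The spanning problem has no Steiner vertices, and the hardness results above show that the rooted problem behaves differently. It has remained open whether the logarithm can be removed there, that is, whether all $k$ steps can be done within the $O(k)$ ratio known for a single step.

\subsection{Our contribution}
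We answer this question affirmatively. The LP relaxation in our theorems is the standard cut relaxation, recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:rooted}
There is a deterministic polynomial-time algorithm for Rooted $k$-Connectivity whose solution costs at most $16k$ times the optimum of the LP relaxation.
\end{theorem}

Theorem~\ref{thm:rooted} alone does not improve the ratio for the subset problem, because the known reduction to the rooted problem incurs a harmonic sum of its own. Our second result removes that one too.

\begin{theorem}\label{thm:subset}
Let $|T|>k$ and $\eta=|T|/(|T|-k)$. There is a deterministic polynomial-time algorithm for Subset $k$-Connectivity whose solution costs at most $30\eta^2k$ times the optimum of the LP relaxation. In particular, the ratio is $O(k)$ when $|T|\ge(1+\varepsilon)k$ for a fixed $\varepsilon>0$.
\end{theorem}

Both theorems concern a uniform requirement $k$. For rooted instances in which the terminals have many different requirements, we do not improve Nutov's $O(k^2)$ bound \cite{Nut18}.

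\mypara{Barriers and techniques:}
Our approach resembles one that Chekuri and Jain \cite{CJ22} used for flexible network design. Their augmentation problems are not uncrossable, and they cover the violated cuts through a few carefully chosen subfamilies that are. For their single-pair problem they first buy a starting solution that is stronger than the augmentation requires. It is obtained from a flow relaxation of the \emph{final} requirement, and its extra structure keeps the number of subfamilies small. Our starting solution plays a similar role for vertex connectivity.

Two violated cuts can fail to uncross only if all terminals inside one of them are among the deleted vertices of the other. Nutov \cite{Nut12} exploited this to cover the violated cuts through $O(k)$ uncrossable families. His procedure repeatedly doubles the least number $\gamma$ of terminals inside a violated cut, and one doubling uses $O(k/\gamma)$ families. Most of the cost is therefore spent while $\gamma$ is small. Each of the $k$ augmentation steps starts again from $\gamma=1$.

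We pay for the small values of $\gamma$ once, for all steps together. For each terminal we buy a cheapest \emph{fan}, that is, $k$ paths that end at distinct other terminals or at the root. A cut of size $k-\Delta$ around the terminal blocks at most $k-\Delta$ of these paths, so it contains $\Delta$ further terminals. The step with deficiency $\Delta$ can thus start from $\gamma=\Delta+1$. It uses $O(k/\Delta)$ families, each of cost $O(1/\Delta)$ times the optimum, and $\sum_\Delta k/\Delta^2=O(k)$.

Fans come from the greedy algorithms of \cite{CCK08,CK08,CKo08}. Chuzhoy and Khanna \cite{CK08} proved that the fans of all terminals cost $O(k)$ times the integral optimum in total (see also \cite{CKo09}). We give a different proof, by flow duality, which yields the factor $4k-2$ against the LP. The doubling procedure in Section~\ref{sec:split} is Nutov's, and we reprove it in the form we need. Enlarging the deficient sets by preprocessing is also the strategy of \cite{CV14} in the spanning case. The new point is that fans make the number of terminals in a cut grow with its deficiency, which is exactly what cancels the harmonic sum.

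For the subset problem we use the auxiliary root of Khuller and Raghavachari \cite{KR96} and adapt counting arguments from \cite{Lae15,Nut12b}. Here too the gain comes from letting the number of families depend on the deficiency.

\mypara{Organization:}
Section~\ref{sec:prelim} sets up the LP relaxation and the augmentation framework. Section~\ref{sec:rooted} proves Theorem~\ref{thm:rooted}, and Section~\ref{sec:subset} proves Theorem~\ref{thm:subset}. The appendix proves the known result on uncrossable families that we use.

\section{Preliminaries}\label{sec:prelim}
Parallel edges are allowed, and we assume that $G$ itself is a feasible solution. We identify $F\subseteq E$ with the subgraph $(V,F)$. For a real number $z$ we write $[z]_+=\max\{z,0\}$.

Vertex cuts are described by bisets. A \emph{biset} is a pair $\hA=(A,A^+)$ with $A\subseteq A^+\subseteq V$. Its \emph{interior} is $A$, its \emph{boundary} is $\Gamma(\hA)=A^+\setminus A$, and its \emph{exterior} is $A^*=V\setminus A^+$. An edge \emph{covers} $\hA$ if it joins $A$ to $A^*$. Let $\delta_F(\hA)$ be the set of edges of $F$ that cover $\hA$, and let
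\[
\psi_F(\hA)=|\Gamma(\hA)|+|\delta_F(\hA)|.
\]
By Menger's theorem, the maximum number of disjoint $u$-$w$ paths in $F$ is the minimum of $\psi_F(\hA)$ over all bisets with $u\in A$ and $w\in A^*$. We write $\hA\subseteq\hB$ if $A\subseteq B$ and $A^+\subseteq B^+$, and we define
\[
\hA\cap\hB=(A\cap B,\,A^+\cap B^+),\quad
\hA\cup\hB=(A\cup B,\,A^+\cup B^+),\quad
\hA-\hB=(A\setminus B^+,\,A^+\setminus B).
\]

\mypara{LP Relaxation:}
For the rooted problem, let $\calC$ be the family of bisets with $A\cap T\ne\emptyset$ and $r\in A^*$. For the subset problem, let $\calC$ be the family of bisets with a terminal in $A$ and a terminal in $A^*$. We call the members of $\calC$ \emph{cuts}. The relaxation is
\begin{align*}
\min\ \sum_{e\in E}c_ex_e&\\
\text{subject to}\quad |\Gamma(\hA)|+x(\delta_E(\hA))&\ge k &&\hA\in\calC\\
x_e&\in[0,1] && e\in E.
\end{align*}
We fix an optimal solution $x$ and denote its value by $\lp$. It is used only in the analysis.

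\mypara{Augmentation:}
For $0\le\ell\le k$, call $H\subseteq E$ \emph{$\ell$-feasible} if $\psi_H(\hA)\ge\ell$ for every cut $\hA$. The solutions of our problem are the $k$-feasible sets. Suppose $H$ is $\ell$-feasible and $\ell<k$. A cut $\hA$ is \emph{violated} if $\psi_H(\hA)=\ell$. Adding edges of $E\setminus H$ that cover all violated cuts makes $H$ $(\ell+1)$-feasible. While we do so, adding edges never creates a new violated cut. We write $\Delta=k-\ell$ for the \emph{deficiency}.

\begin{lemma}\label{lem:scale}
Every violated cut $\hA$ satisfies $x(\delta_{E\setminus H}(\hA))\ge\Delta$.
\end{lemma}
\begin{proof}
Since $x\le1$, we have $x(\delta_{E\setminus H}(\hA))\ge k-|\Gamma(\hA)|-|\delta_H(\hA)|=k-\ell$.
\end{proof}

\mypara{Uncrossable families:}
The next theorem is the biset form of the primal-dual result of Williamson et al.\ \cite{WGMV95}; see \cite{FJW06,Nut12}. Its statement varies between sources, so we include a proof in the appendix.

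\begin{definition}
A family $\calF$ of bisets is \emph{uncrossable} if for all $\hA,\hB\in\calF$ we have $\hA\cap\hB,\hA\cup\hB\in\calF$ or $\hA-\hB,\hB-\hA\in\calF$. For an edge set $J$, let $\calF_J$ consist of the members of $\calF$ that no edge of $J$ covers.
\end{definition}

\begin{theorem}\label{thm:uncross}
Let $\calF$ be uncrossable and let $E'\subseteq E$. Suppose the minimal members of $\calF_J$ can be listed in polynomial time for any $J\subseteq E'$. Suppose also that some $y\ge0$ satisfies $y(\delta_{E'}(\hA))\ge1$ for all $\hA\in\calF$. Then, without knowing $y$, one can find in polynomial time a set $J\subseteq E'$ that covers $\calF$ and has cost at most $2\sum_{e\in E'}c_ey_e$.
\end{theorem}

We always apply this with $E'=E\setminus H$ and $y=x/\Delta$. By Lemma~\ref{lem:scale}, \emph{an uncrossable family of violated cuts is then covered at cost at most $2\lp/\Delta$}.

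\mypara{Submodularity and posimodularity:}
For any $F\subseteq E$ and any bisets $\hA,\hB$,
\begin{align}
\psi_F(\hA)+\psi_F(\hB)&\ge\psi_F(\hA\cap\hB)+\psi_F(\hA\cup\hB),\label{eq:sub}\\
\psi_F(\hA)+\psi_F(\hB)&\ge\psi_F(\hA-\hB)+\psi_F(\hB-\hA).\label{eq:posi}
\end{align}
These standard inequalities hold term by term. The boundary sizes satisfy them with equality, and the contribution of each single edge satisfies them as well.

\mypara{Finding violated cuts:}
Let $H$ be $\ell$-feasible. Fix a terminal $u$, and let $w$ be the root in the rooted problem or another terminal in the subset problem. Consider the violated cuts with $u\in A$ and $w\in A^*$. By \eqref{eq:sub} they are closed under intersection and union. If there are any, they correspond to the minimum $u$-$w$ cuts in the usual vertex-split network of $H$. Hence a maximum flow computation gives the smallest and the largest of them. For any vertex $v$ it also gives the smallest one with $v\in A^+$, if there is one. All our computations with cuts reduce to these.

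\section{A $16k$-approximation for Rooted $k$-Connectivity}\label{sec:rooted}
We first construct the starting solution. We then show how to cover the violated cuts when each of them contains many terminals, and finally add up the costs.

\subsection{A stronger starting solution}
The next lemma states the one property of the starting solution that we use.

\begin{lemma}\label{lem:start}
One can find in polynomial time a set $H_0\subseteq E$ with $c(H_0)\le(4k-2)\lp$ such that every cut $\hA$ satisfies
\[
|A\cap T|\ \ge\ k+1-\psi_{H_0}(\hA).
\]
\end{lemma}

A \emph{fan} of a terminal $t$ is a set of $k$ paths from $t$ to $(T\setminus\{t\})\cup\{r\}$ that share no edge and no vertex other than $t$ and $r$. In particular, no two of them end at the same terminal. A fan exists: take $k$ disjoint $t$-$r$ paths and stop each at its first vertex in $(T\setminus\{t\})\cup\{r\}$.

We find a fan by min-cost flow in the following network, in which all arcs have capacity one. Each vertex $v\notin\{t,r\}$ gives two nodes and a zero-cost arc $v^{\rm in}\to v^{\rm out}$. The source is $t^{\rm out}$ and the sink is $r^{\rm in}$. For every terminal $s\ne t$ we identify $s^{\rm out}$ with the sink. Each edge $e=uv$ gives arcs $u^{\rm out}\to v^{\rm in}$ and $v^{\rm out}\to u^{\rm in}$ of cost $c_e$. We omit such an arc if one of its nodes does not exist or if it would leave the sink. Let $\varphi(t)$ be the minimum cost of a flow of value $k$. An integral optimal flow yields a fan of cost at most $\varphi(t)$.

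To bound $\sum_t\varphi(t)$ we work with the duals of these flow problems.

\begin{definition}
A \emph{potential} is a pair $P=(\alpha,\beta)$ of functions $V\to\mathbb{R}_+$ with $\alpha\le\beta$ and $\beta(r)=0$. Its \emph{width}, and its \emph{gap} on an edge $e=uv$, are
\[
w(P)=\sum_{v\in V}\bigl(\beta(v)-\alpha(v)\bigr),\qquad
g(P,e)=[\alpha(u)-\beta(v)]_++[\alpha(v)-\beta(u)]_+.
\]
Since $\alpha\le\beta$, at most one of the two terms of $g(P,e)$ is positive.
\end{definition}

\begin{lemma}\label{lem:level}
For every potential $P=(\alpha,\beta)$ and every terminal $t$,
\[
k\,\alpha(t)\le w(P)+\sum_{e\in E}x_e\,g(P,e).
\]
\end{lemma}
\begin{proof}
For $0\le\theta<\alpha(t)$, the biset $\hA_\theta=(\{v:\alpha(v)>\theta\},\{v:\beta(v)>\theta\})$ is a cut. So $|\Gamma(\hA_\theta)|+x(\delta_E(\hA_\theta))\ge k$. A vertex $v$ is in the boundary only if $\alpha(v)\le\theta<\beta(v)$. An edge $uv$ covers $\hA_\theta$ only if $\beta(v)\le\theta<\alpha(u)$ or $\beta(u)\le\theta<\alpha(v)$. Integrating over $\theta$ gives the claim.
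\end{proof}

\begin{lemma}\label{lem:dual}
Every terminal $t$ has a potential $P_t=(\alpha_t,\beta_t)$ such that
\begin{enumerate}
\item[(a)] $\varphi(t)\le k\,\alpha_t(t)-w(P_t)-\sum_{e\in E}[g(P_t,e)-c_e]_+$, and
\item[(b)] $\beta_t(s)>0$ for at most $k-1$ terminals $s\ne t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By min-cost flow duality there is a function $\pi$ on the nodes of the network with $\pi(\text{sink})=0$ and
\[
\varphi(t)=k\,\pi(\text{source})-\sum_{\text{arcs } i\to j}[\pi(i)-\pi(j)-\mathrm{cost}(i\to j)]_+ .
\]
Let $L=\pi(\text{source})$. Then $L\ge0$ because $\varphi(t)\ge0$. Truncating all values of $\pi$ to $[0,L]$ increases no term of the sum. Neither does raising $\pi(v^{\rm in})$ to $\pi(v^{\rm out})$ when it is smaller, because $v^{\rm in}\to v^{\rm out}$ is the only arc leaving $v^{\rm in}$.

After these changes, put $\alpha(v)=\pi(v^{\rm out})$ and $\beta(v)=\pi(v^{\rm in})$ for $v\notin\{t,r\}$. Put $\alpha(t)=\beta(t)=L$ and $\alpha(r)=\beta(r)=0$. This is a potential $P$ with $\beta\le L$, and $\alpha(s)=0$ for all terminals $s\ne t$. The arcs $v^{\rm in}\to v^{\rm out}$ contribute $w(P)$ to the sum. The arcs of an edge $e$ contribute $[g(P,e)-c_e]_+$. Here an omitted arc makes no difference, since it would leave a node of value $0$ or enter one of value $L$. Thus (a) holds.

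If (b) fails, let $\theta\in(0,L]$ be the $k$-th largest value of $\beta$ on $T\setminus\{t\}$. Replace $\alpha$ and $\beta$ by $[\alpha-\theta]_+$ and $[\beta-\theta]_+$. No gap and no term of the width increases. The term $k\alpha(t)$ drops by $k\theta$. The width drops by at least $k\theta$, because there are $k$ terminals $s$ with $\alpha(s)=0$ and $\beta(s)\ge\theta$. So (a) is preserved, and now (b) holds.
\end{proof}

Call a set $S\subseteq T$ \emph{independent} if $\beta_t(s)=0$ for all distinct $s,t\in S$. The potentials of an independent set can be uncrossed simultaneously.

\begin{lemma}\label{lem:indep}
If $S$ is independent, then $\sum_{t\in S}\varphi(t)\le2\lp$.
\end{lemma}
\begin{proof}
Assume $S\ne\emptyset$. Add a dummy index $0$ whose potential is identically zero, and let $S_0=S\cup\{0\}$. For $t\in S_0$ define $P'_t=(a_t,b_t)$ by
\[
a_t(v)=\Bigl[\alpha_t(v)-\max_{s\in S_0\setminus\{t\}}\beta_s(v)\Bigr]_+,\qquad
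b_t(v)=\Bigl[\beta_t(v)-\max_{s\in S_0\setminus\{t\}}\alpha_s(v)\Bigr]_+ .
\]
Each $P'_t$ is a potential, and $P'_0$ is zero. By independence, $a_t(t)=\alpha_t(t)$ for all $t\in S$. At any vertex, at most one index $t$ has $a_t>0$, since this forces $\alpha_t>\alpha_s$ for all $s\ne t$.

First we show that
\begin{equation}\label{eq:width}
\sum_{t\in S_0}w(P'_t)\le\sum_{t\in S_0}w(P_t).
\end{equation}
Fix a vertex and drop it from the notation. Let $p$ maximize $\alpha_p$ over $S_0$, and let $q$ maximize $\beta_q$ over $S_0\setminus\{p\}$. For $t\ne p$ we have $a_t=0$ and $b_t=[\beta_t-\alpha_p]_+\le\beta_t-\alpha_t$. Moreover $a_p=[\alpha_p-\beta_q]_+$ and $b_p\le\beta_p-\alpha_q$. Hence
\[
(b_p-a_p)+(b_q-a_q)\le\beta_p-\alpha_q-[\alpha_p-\beta_q]_++[\beta_q-\alpha_p]_+=(\beta_p-\alpha_p)+(\beta_q-\alpha_q).
\]
Adding the other indices and summing over all vertices gives \eqref{eq:width}.

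Next we show that for every edge $e=uv$ there are distinct $p,q\in S_0$ with
\begin{equation}\label{eq:gap}
\sum_{t\in S_0}g(P'_t,e)\le g(P_p,e)+g(P_q,e).
\end{equation}
The left side has at most one positive term of the form $a_p(u)-b_p(v)$, and at most one of the form $a_q(v)-b_q(u)$. If it has neither, there is nothing to prove. Otherwise we claim that it is at most
\[
\bigl(\alpha_p(u)-\beta_q(u)\bigr)+\bigl(\alpha_q(v)-\beta_p(v)\bigr)
\]
for some $p\ne q$. Regrouping the four terms by index then gives \eqref{eq:gap}.
\begin{enumerate}
\item Suppose both positive terms are present. Then $p\ne q$, since a gap has at most one positive term. Their sum is at most $a_p(u)+a_q(v)$. Both of these numbers are positive, so $a_p(u)\le\alpha_p(u)-\beta_q(u)$ and $a_q(v)\le\alpha_q(v)-\beta_p(v)$.
\item Suppose only one is present, say $a_p(u)-b_p(v)$. Let $q$ maximize $\alpha_q(v)$ over $S_0\setminus\{p\}$. Then $a_p(u)\le\alpha_p(u)-\beta_q(u)$ and $b_p(v)\ge\beta_p(v)-\alpha_q(v)$.
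\end{enumerate}

Since $0\le x_e\le1$, every $z\ge0$ satisfies $x_ez\le c_ex_e+[z-c_e]_+$. So \eqref{eq:gap} implies
\[
x_e\sum_{t\in S}g(P'_t,e)\le2c_ex_e+\sum_{t\in S}[g(P_t,e)-c_e]_+ .
\]
Apply Lemma~\ref{lem:level} to $P'_t$ and $t$ for each $t\in S$, and add the inequalities. With \eqref{eq:width} and the last display we obtain
\[
\sum_{t\in S}k\,\alpha_t(t)\le\sum_{t\in S}w(P_t)+2\lp+\sum_{t\in S}\sum_{e\in E}[g(P_t,e)-c_e]_+ .
\]
The claim now follows from Lemma~\ref{lem:dual}(a).
\end{proof}

We use the following fact twice. If a digraph has maximum out-degree at most $d$, then every subgraph has a vertex with at most $2d$ neighbors. Hence the vertices can be properly colored with $2d+1$ colors in polynomial time.

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Let $H_0$ be the union of the fans obtained from the min-cost flows. Form a digraph on $T$ with an arc from $t$ to $s\ne t$ whenever $\beta_t(s)>0$. By Lemma~\ref{lem:dual}(b) its out-degrees are at most $k-1$, so $T$ splits into $2k-1$ independent sets. Lemma~\ref{lem:indep} gives $c(H_0)\le\sum_{t\in T}\varphi(t)\le(4k-2)\lp$.

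Let $\hA$ be a cut and let $t\in A\cap T$. A path in the fan of $t$ that ends outside $A$ uses a vertex of $\Gamma(\hA)$ or an edge of $\delta_{H_0}(\hA)$. Neither $t$ nor $r$ is in $\Gamma(\hA)$, so no such vertex or edge is used by two of the paths. Therefore at least $k-\psi_{H_0}(\hA)$ of the paths end in $A$. They end at distinct terminals different from $t$.
\end{proof}

\subsection{Splitting the violated cuts into uncrossable families}\label{sec:split}
In this subsection $H$ is $\ell$-feasible and $\ell<k$. The arguments follow Nutov \cite{Nut12}. We keep track of how they depend on the number of terminals in a violated cut.

\begin{lemma}\label{lem:cross}
Let $\hA$ and $\hB$ be violated cuts.
\begin{enumerate}
\item[(a)] If $A\cap B$ contains a terminal, then $\hA\cap\hB$ and $\hA\cup\hB$ are violated cuts.
\item[(b)] If $A\setminus B^+$ and $B\setminus A^+$ both contain terminals, then $\hA-\hB$ and $\hB-\hA$ are violated cuts.
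\end{enumerate}
\end{lemma}
\begin{proof}
In each case both new bisets have a terminal in the interior and $r$ in the exterior. So both have $\psi_H\ge\ell$. By \eqref{eq:sub} or \eqref{eq:posi} the two values add up to at most $2\ell$.
\end{proof}

A \emph{core} is a minimal violated cut. By Lemma~\ref{lem:cross}(a), a violated cut whose interior contains a terminal of a core contains that whole core. In particular, the interiors of distinct cores share no terminal. The \emph{halo} $\calH(\hC)$ of a core $\hC$ is the family of violated cuts that contain $\hC$ and no other core. Equivalently, it consists of the violated cuts whose interior contains a terminal of $C$ and no terminal of another core. By Lemma~\ref{lem:cross}(a) again, each halo is closed under intersection and union. Let $\hat M_C=(M_C,M_C^+)$ be its largest member.

\begin{lemma}\label{lem:double}
Suppose every violated cut has at least $\gamma\ge1$ terminals in its interior. Then in polynomial time we can find $J\subseteq E\setminus H$ with
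\[
c(J)\le\bigl(2\lfloor\ell/\gamma\rfloor+1\bigr)\cdot 2\lp/\Delta
\]
such that every cut that is still violated in $H\cup J$ has at least $2\gamma$ terminals in its interior.
\end{lemma}
\begin{proof}
Form a digraph on the cores, with an arc from $\hC$ to $\hD\ne\hC$ if $D\cap T\subseteq M_C^+$. No terminal of $D$ lies in $M_C$, so such an arc means $D\cap T\subseteq\Gamma(\hat M_C)$. This boundary has at most $\ell$ vertices. The sets $D\cap T$ are disjoint and have size at least $\gamma$. Hence all out-degrees are at most $\lfloor\ell/\gamma\rfloor$, and we can properly color the cores with $2\lfloor\ell/\gamma\rfloor+1$ colors.

We claim that the union of the halos of one color class is uncrossable. Two members of the same halo have their intersection and union in that halo. Now let $\hA\in\calH(\hC)$ and $\hB\in\calH(\hD)$, where $\hC\ne\hD$ have the same color. Some terminal of $C$ lies outside $M_D^+$, and hence in $A\setminus B^+$. Likewise some terminal of $D$ lies in $B\setminus A^+$. By Lemma~\ref{lem:cross}(b), $\hA-\hB$ and $\hB-\hA$ are violated. The cut $\hA-\hB$ is contained in $\hA$ and has a terminal of $C$ in its interior, so it belongs to $\calH(\hC)$. In the same way $\hB-\hA\in\calH(\hD)$. This proves the claim.

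Cover each of these families by Theorem~\ref{thm:uncross}, and let $J$ be the union of the covers. The cost bound follows. A cut that is still violated in $H\cup J$ was violated in $H$ and belongs to no halo. It therefore contains two cores, and so at least $2\gamma$ terminals.

It remains to check the running time. The cores are the minimal ones among the smallest violated cuts of the individual terminals. Fix a core $\hC$ and a terminal $t\in C$. A vertex $v$ lies in $M_C^+$ if and only if the smallest violated cut with $t\in A$ and $v\in A^+$ exists and belongs to $\calH(\hC)$. Finally, for an edge set $J'$, take the smallest cut with $t\in A$ that is violated in $H\cup J'$. If it exists and belongs to $\calH(\hC)$, then it is the unique minimal member of $\calH(\hC)_{J'}$. Otherwise $\calH(\hC)_{J'}$ is empty. This supplies the oracle for Theorem~\ref{thm:uncross}.
\end{proof}

\begin{lemma}\label{lem:last}
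If every violated cut has more than $\ell$ terminals in its interior, then the family of all violated cuts is uncrossable.
\end{lemma}
\begin{proof}
Let $\hA,\hB$ be violated. If $A\cap B$ contains a terminal, apply Lemma~\ref{lem:cross}(a). Otherwise, since $|\Gamma(\hB)|\le\ell<|A\cap T|$, some terminal lies in $A\setminus B^+$. By symmetry some terminal lies in $B\setminus A^+$, and Lemma~\ref{lem:cross}(b) applies.
\end{proof}

The minimal members of this family that a set $J$ leaves uncovered are the cores of $H\cup J$. So Theorem~\ref{thm:uncross} applies to it.

\subsection{The algorithm}
Algorithm~\ref{alg:main} combines the two parts.

\begin{algorithm}[H]
\caption{Rooted $k$-Connectivity}\label{alg:main}
\begin{algorithmic}[1]
\State $H\gets H_0$, the union of the fans from Lemma~\ref{lem:start}
\For{$\ell=0,\dots,k-1$}
  \State $\gamma\gets k-\ell+1$
  \While{$\gamma\le\ell$}
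    \State add to $H$ the edges given by Lemma~\ref{lem:double}, and set $\gamma\gets2\gamma$
  \EndWhile
  \State add to $H$ a cover of all remaining violated cuts, using Lemma~\ref{lem:last} and Theorem~\ref{thm:uncross}
\EndFor
\State \Return $H$
\end{algorithmic}
\end{algorithm}

\begin{claim}
Algorithm~\ref{alg:main} runs in polynomial time and returns a $k$-feasible set of cost at most $16k\cdot\lp$.
\end{claim}
\begin{proof}
We show by induction that $H$ is $\ell$-feasible at the start of step $\ell$. This is trivial for $\ell=0$. Consider step $\ell$ and let $\Delta=k-\ell$. Since $H\supseteq H_0$, a violated cut $\hA$ has $\psi_{H_0}(\hA)\le\ell$. By Lemma~\ref{lem:start}, $|A\cap T|\ge\Delta+1$. So at the start of the inner loop every violated cut has at least $\gamma$ terminals in its interior, and Lemma~\ref{lem:double} maintains this. When the loop ends we have $\gamma>\ell$. Lemma~\ref{lem:last} then applies, and the step ends with $H$ being $(\ell+1)$-feasible.

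An iteration of the inner loop has $\gamma\le\ell$, so it covers at most $2\lfloor\ell/\gamma\rfloor+1\le3\ell/\gamma$ families. The values of $\gamma$ are $\Delta+1,\,2(\Delta+1),\,4(\Delta+1)$, and so on. Hence step $\ell$ covers at most $1+6\ell/(\Delta+1)$ families in all. Its cost is at most
\[
\Bigl(1+\frac{6\ell}{\Delta+1}\Bigr)\frac{2\lp}{\Delta}
=\frac{2(\Delta+1)+12\ell}{\Delta(\Delta+1)}\,\lp
\le\frac{12k}{\Delta(\Delta+1)}\,\lp .
\]
Since $\sum_{\Delta\ge1}\frac1{\Delta(\Delta+1)}=1$, all steps together cost at most $12k\cdot\lp$. Adding $c(H_0)\le(4k-2)\lp$ gives the bound. Feasibility of $G$ implies $k\le|E|$, so the running time is polynomial.
\end{proof}

This proves Theorem~\ref{thm:rooted}.

\subsection{An example}
One small instance shows that both factors of order $k$ in the analysis do occur. Let $k\ge3$, let $T=\{t_1,\dots,t_{k-1}\}$, and let $u$ be a Steiner vertex. Let $H$ consist of a clique on $T$ together with the edges $t_ir$ and $t_iu$ for all $i$, all of cost zero. The only other edge is $ur$, of cost one.

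The set $H$ is $(k-1)$-feasible, and the cuts $\hA_i=(\{t_i,u\},\,T\cup\{u\})$ are violated. For $i\ne j$, neither $\hA_i\cap\hA_j$ nor $\hA_i-\hA_j$ has a terminal in its interior. Thus the violated cuts cannot be split into fewer than $k-1$ uncrossable families. Also, every fan has at least two paths ending at $r$, and they must be disjoint from the paths that end at other terminals. Each further path to $r$ through another terminal uses up that terminal, so every fan needs the edge $ur$. Hence $\sum_t\varphi(t)=k-1$ while $\lp=1$, and our bound on $\sum_t\varphi(t)$ is tight up to a constant factor. The example is not a lower bound on the approximation ratio.

\section{An $O(k)$-approximation for Subset $k$-Connectivity}\label{sec:subset}
In this section cuts, violated cuts and $\lp$ refer to the subset problem. Recall that $\eta=|T|/(|T|-k)$. Fix any set $R\subseteq T$ of $k$ terminals. The rooted algorithm provides a starting solution with a guarantee like that of Lemma~\ref{lem:start}.

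\begin{lemma}\label{lem:start2}
One can find in polynomial time a set $H_0\subseteq E$ with $c(H_0)\le16k\cdot\lp$ such that every cut $\hA$ satisfies $|A\cap R|\ge k-\psi_{H_0}(\hA)$.
\end{lemma}
\begin{proof}
Add a new vertex $r$ and join it to each vertex of $R$ by a zero-cost edge. Extend $x$ by giving these edges the value one. We check that the result is feasible for the rooted LP with terminal set $T$. Let $\hA$ have a terminal in $A$ and $r$ in $A^*$. If $A^*$ contains a terminal, the constraint follows from the subset LP. Otherwise $R\subseteq A^+$. Each vertex of $R$ then lies in the boundary or has a new edge that covers $\hA$, and again the constraint holds.

Apply Theorem~\ref{thm:rooted} and delete the new edges to get $H_0$. Given a cut $\hA$ of the subset problem, place $r$ in its exterior. At most $|A\cap R|$ new edges cover it, so $\psi_{H_0}(\hA)+|A\cap R|\ge k$.
\end{proof}

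Now let $H\supseteq H_0$ be $\ell$-feasible, with $\Delta=k-\ell\ge1$. To \emph{join} two terminals $u$ and $v$ means to add to $H$ a cover of all violated cuts with $u\in A$ and $v\in A^*$. These cuts are closed under intersection and union, so a join costs at most $2\lp/\Delta$ by Theorem~\ref{thm:uncross}. We will make $H$ $(\ell+1)$-feasible with at most $4\eta^2k/\Delta$ joins.

The \emph{reverse} of $\hA$ is the biset $(A^*,V\setminus A)$. It is violated whenever $\hA$ is. Call a violated cut \emph{light} if $|A\cap T|\le|A^*\cap T|$. Each violated cut or its reverse is light, and a violated cut contained in a light one is light. The following facts hold for the current $H$ at all times during the step.
\begin{enumerate}
\item[(F1)] Every violated cut has at least $\Delta$ vertices of $R$ in its interior, and at least $\Delta$ in its exterior. This is Lemma~\ref{lem:start2}, applied to the cut and to its reverse.
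\item[(F2)] If $\hA,\hB$ are violated and both $A\cap B$ and $A^*\cap B^*$ contain terminals, then $\hA\cap\hB$ and $\hA\cup\hB$ are violated. This follows from \eqref{eq:sub}.
\item[(F3)] A collection of light cuts whose exteriors pairwise share no terminal has at most $2\eta$ members. Indeed, a light cut has $|A^*\cap T|\ge(|T|-\ell)/2\ge|T|/(2\eta)$.
\end{enumerate}
Call $Q\subseteq T$ a \emph{transversal} if it meets the interior of every light cut. It remains a transversal when edges are added to $H$.

\begin{lemma}\label{lem:trans}
A transversal of size at most $2\eta k/\Delta$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Take one terminal from the interior of each minimal light cut. Each such cut is the smallest violated cut for some ordered pair of terminals, so we can list them.

Suppose two distinct minimal light cuts share a terminal in their interiors. Then their exteriors share no terminal, since otherwise (F2) would give a light cut contained in both. By (F3), each terminal lies in the interior of at most $2\eta$ minimal light cuts. By (F1), each of these cuts contains at least $\Delta$ of the $k$ vertices of $R$. So there are at most $2\eta k/\Delta$ of them.
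\end{proof}

\begin{lemma}\label{lem:shrink}
Let $Q$ be a transversal with $|Q|>2\eta^2$. In polynomial time we can find $u\in Q$ such that $Q\setminus\{u\}$ is a transversal after at most one join.
\end{lemma}
\begin{proof}
For $u\in Q$, let $\calA_u$ be the family of light cuts with $A\cap Q=\{u\}$. If some $\calA_u$ is empty, then $Q\setminus\{u\}$ is already a transversal. So assume that none is empty, and let $\hat U_u=(U_u,U_u^+)$ be the union of the members of $\calA_u$.

We claim that $\psi_H(\hat U_u)\le\ell$. Add the members of $\calA_u$ one at a time. Let $\hB$ be the union so far and let $\hA$ be the next member. The biset $\hA\cap\hB$ has $u$ in its interior and the terminals of $A^*$ in its exterior. So $\psi_H(\hA\cap\hB)\ge\ell=\psi_H(\hA)$, and \eqref{eq:sub} gives $\psi_H(\hA\cup\hB)\le\psi_H(\hB)$. The claim follows.

Suppose some terminal $v$ lies outside some $U_u^+$. Then joining $u$ and $v$ covers all of $\calA_u$, and $Q\setminus\{u\}$ becomes a transversal. We can test for this situation: $v\in U_u^+$ if and only if, for some terminal $w$, the smallest violated cut with $u\in A$, $v\in A^+$ and $w\in A^*$ exists and belongs to $\calA_u$.

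It remains to rule out that $T\subseteq U_u^+$ for all $u\in Q$. In that case each $U_u$ contains at least $|T|-\ell\ge|T|/\eta$ terminals, by the claim. Fix a terminal $w$. For each $u$ with $w\in U_u$, choose a member of $\calA_u$ with $w$ in its interior. The exteriors of the chosen cuts pairwise share no terminal. Otherwise, by (F2), the intersection of two of them would be a light cut whose interior misses $Q$. By (F3), $w$ lies in at most $2\eta$ of the sets $U_u$. Double counting gives $|Q|\cdot|T|/\eta\le2\eta|T|$, which contradicts $|Q|>2\eta^2$.
\end{proof}

\begin{lemma}\label{lem:finish}
For any terminal $u$, all violated cuts with $u\in A$ can be covered by at most $k/\Delta$ joins, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Consider the maximal violated cuts with $u\in A$. Each is the largest violated cut for a pair $(u,w)$ of terminals, so we can list them. By (F2) their exteriors pairwise share no terminal. By (F1) there are at most $k/\Delta$ of them. Join $u$ to one terminal in each of these exteriors. Every violated cut with $u\in A$ is contained in a maximal one, and is covered by the corresponding join.
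\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Start with the set $H_0$ of Lemma~\ref{lem:start2}. For $\ell=0,\dots,k-1$ do the following. Compute a transversal $Q$ by Lemma~\ref{lem:trans}. Apply Lemma~\ref{lem:shrink} until $|Q|\le2\eta^2$, which takes at most $2\eta k/\Delta$ joins. Then apply Lemma~\ref{lem:finish} to each remaining $u\in Q$, which takes at most $2\eta^2k/\Delta$ joins. No light cut is left, and hence no violated cut is left.

Since $\eta\ge1$, the step uses at most $4\eta^2k/\Delta$ joins and costs at most $8\eta^2k\cdot\lp/\Delta^2$. The total cost is at most
\[
16k\cdot\lp+8\eta^2k\cdot\frac{\pi^2}{6}\cdot\lp\ \le\ 30\eta^2k\cdot\lp. \qedhere
\]
\end{proof}

\section{Appendix}
\subsection{Proof omitted from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Theorem~\ref{thm:uncross}]
This is the argument of \cite{WGMV95}, written for bisets. Start with $J=\emptyset$ and a dual variable $z_{\hA}=0$ for each $\hA\in\calF$. While $\calF_J\ne\emptyset$, raise the variables of the minimal members of $\calF_J$ uniformly. Stop when some edge $e\in E'$ that covers one of them satisfies $\sum_{\hA:\,e\text{ covers }\hA}z_{\hA}=c_e$, and add $e$ to $J$. At the end, scan $J$ in reverse order of insertion and delete each edge that is not needed to cover $\calF$. From now on $J$ denotes the final set.

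The vector $z$ is dual feasible, so $\sum z_{\hA}\le\sum c_ey_e$. Also $c(J)=\sum z_{\hA}|\delta_J(\hA)|$. It therefore suffices to show that in every iteration the set $\calK$ of raised bisets satisfies
\[
\sum_{\hC\in\calK}|\delta_J(\hC)|\le2|\calK|.
\]

Fix an iteration. Let $J_0$ be the set of edges added before it, and put $\calG=\calF_{J_0}$ and $I=J\setminus J_0$. The family $\calG$ is uncrossable, because \eqref{eq:sub} and \eqref{eq:posi} hold edge by edge. Its members have nonempty interiors, since $y$ covers them. The set $I$ covers $\calG$. By the order of deletion, each $e\in I$ has a \emph{witness} $\hW_e\in\calG$ with $\delta_I(\hW_e)=\{e\}$.

Call $\hA$ and $\hB$ \emph{separated} if $A\cap B^+=A^+\cap B=\emptyset$. Let $\hC\in\calK$ and $\hA\in\calG$. By minimality of $\hC$, either $\hC\cap\hA=\hC$ or $\hC-\hA=\hC$. So $\hC$ is contained in $\hA$ or separated from it. In particular, the members of $\calK$ have disjoint interiors.

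Let the size of a biset $\hA$ be $|A|+|A^+|$. Choose the witnesses with minimum total size and, subject to that, with maximum sum of squared sizes. We claim that any two of them are nested or separated. Otherwise, uncross two that are not, say $\hW_e$ and $\hW_f$. Both new bisets belong to $\calG$ and are covered by $I$. By the edge-by-edge inequalities, they are witnesses for $e$ and $f$ in some order. If they are the two differences, the total size drops. If they are the intersection and the union, the total size is unchanged and the sum of squares grows. Both cases contradict our choice.

The witnesses and the biset $(V,V)$ thus form a tree under inclusion. The \emph{owner} of $\hC\in\calK$ is the smallest node that contains it. Suppose $e=uv\in I$ covers $\hC$, with $u\in C$. There are two cases.
\begin{enumerate}
\item $\hC\subseteq\hW_e$. Then $e$ covers every node between $\hC$ and $\hW_e$, so $\hW_e$ is the owner.
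\item $\hC$ is separated from $\hW_e$. Then $v\in W_e$. Let $\hB$ be the parent of $\hW_e$. The edge $e$ does not cover $\hB$, so $u\in B^+$ and hence $\hC\subseteq\hB$. A node strictly below $\hB$ that contained $\hC$ would be separated from $\hW_e$, and $e$ would cover it. So $\hB$ is the owner.
\end{enumerate}
Each end of $e$ lies in the interior of at most one member of $\calK$. Therefore $\sum_{\hC\in\calK}|\delta_J(\hC)|$ is at most the sum of the tree degrees of the owners.

Every witness contains a member of $\calK$, so a witness that is not an owner has a child and has degree at least two. If the tree has $N$ nodes and $o$ owners, the degrees of the owners thus add up to at most $2(N-1)-2(N-o-1)=2o\le2|\calK|$.
\end{proof}

\end{document}
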